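\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\e}{\mathrm{e}}

\title{\Large\bfseries\boldmath Discrete Scale Invariance and $U(2)$ Family of Contact\\ Interactions for Any Number of Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two nonidentical particles on the half line with a scale-invariant $U(2)$ contact interaction are known to support up to two geometric sequences of bound states. We treat any number $n$ of particles with such interactions acting in pairs. For equal masses, we prove that the critical coupling for discrete scale invariance is strictly decreasing in $n$ and behaves as $\mathrm{const}/n$. Hence every $n$ has a window of couplings in which geometric sequences of $n$-body bound states exist although no subsystem is bound. Every number of distinct sequences from $0$ to $n!$ is realized. For arbitrary masses and every $n$, we construct couplings that also produce $n$-body sequences without bound subsystems. For $n\geq3$, the number of sequences has no bound uniform in the masses.
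\end{abstract}

\section{Introduction}
A quantum system with no intrinsic length can still have bound states if its scaling symmetry is reduced to a discrete group of dilations. The binding energies then form geometric sequences. Efimov's trimers \cite{Efimov} are the classic case, and they are Borromean: three particles are bound while no two of them are. Four- and five-body analogues have been found for fermionic mixtures at special mass ratios \cite{Castin,Bazak}. Here we prove that a one-dimensional model with purely pairwise contact interactions has Borromean geometric sequences for every particle number.

The model is due to Ohya \cite{Ohya24}, who studied two nonidentical particles on the half line under the $U(2)$ family of scale-invariant contact interactions. For equal masses he found zero, one, or two sequences, according to how many eigenphases of $U$ lie below $\alpha_*=-2\arctan(4/\pi)$. He left the phase structure for $n\geq3$ as an open problem. The closest many-body results are the following. Nishida and Lee \cite{NL}, who introduced contact couplings inversely proportional to position, discussed $n$ bosons at strong attraction. There the pairs are bound, and the $n$-body levels are only resonances. Ref.~\cite{Ohya21} obtained sequences for $n$ identical particles under a spectral criterion that was verified for $n=3$, with couplings that depend on the positions of all the particles. Three-body sequences produced by subcritical inverse-square pair potentials were found in \cite{Guevara,Moroz}.

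We determine when scale invariance is broken in the $n$-body version of the model of \cite{Ohya24}. For equal masses and a common $U$, the threshold $\alpha_*$ turns out to be the first member of a strictly increasing sequence of critical eigenphases that tends to zero. The attractive part of the unbroken two-body phase thus splits into infinitely many windows, one for each $n\geq3$, and the two channels of \cite{Ohya24} generalize to $n!$ channels. We also prove that Borromean sequences exist for arbitrary masses. Since we do not solve the angular equation in closed form, the proofs rest on variational comparisons between systems with different numbers of particles.

Section \ref{s2} defines the model and separates the radial motion. Section \ref{s3} reduces the stability problem for the $U(2)$ family to one critical coupling for each $n$ and proves its strict monotonicity. Section \ref{s4} derives the phases for equal masses, and section \ref{s5} treats arbitrary masses. Section \ref{s6} concludes, and the appendices contain four supporting proofs.

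\section{Scale-invariant $n$-body problem on the half line}\label{s2}
Consider particles of masses $m_1,\dots,m_n$ at $x_1,\dots,x_n>0$. We use units in which the free Hamiltonian is $-\sum_jm_j^{-1}\partial_j^2$, and wavefunctions vanish whenever some $x_j=0$. The interaction has three properties.
\begin{itemize}
\item \textbf{Property 1. (Contactness)} The motion is free away from the planes $x_i=x_j$.
\item \textbf{Property 2. (Scaling law)} The conditions on these planes are invariant under dilations.
\item \textbf{Property 3. (Pairwise action)} The condition on $x_i=x_j$ does not involve the other particles.
\end{itemize}
Specifically, for $i<j$ let $\theta$ be the polar angle in the plane $(\sqrt{m_i}x_i,\sqrt{m_j}x_j)$, and let $\theta_0$ correspond to $x_i=x_j$. We impose the connection condition of \cite{Ohya24,FT}:
\begin{equation}\label{conn}
(1-U_{ij})\Psi_{ij}+i(1+U_{ij})\Psi'_{ij}=0,\qquad
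\Psi_{ij}=\begin{pmatrix}\psi|_{\theta_0+}\\ \psi|_{\theta_0-}\end{pmatrix},\quad
\Psi'_{ij}=\begin{pmatrix}\partial_\theta\psi|_{\theta_0+}\\ -\partial_\theta\psi|_{\theta_0-}\end{pmatrix},
\end{equation}
with $U_{ij}\in U(2)$. Write $U_{ij}=\sum_\pm\e^{i\alpha_\pm}P_\pm$, where $P_\pm$ are complementary rank-one orthogonal projections and $\alpha_\pm\in(-\pi,\pi]$. Put
\[
\gamma_\pm=-\tan(\alpha_\pm/2)\in[-\infty,\infty).
\]
Then \eqref{conn} reads $P_\pm\Psi'_{ij}=-\gamma_\pm P_\pm\Psi_{ij}$, so positive $\gamma_\pm$ means attraction. The corresponding energy form is
\begin{equation}\label{q}
q[\psi]=T[\psi]-\sum_{i<j}\frac{1}{\sqrt{m_im_j}}\sum_\pm\gamma^{ij}_\pm\int_{x_i=x_j}\frac{|P^{ij}_\pm\Psi_{ij}|^2}{x_j},
\qquad T[\psi]=\sum_j\frac{\|\partial_j\psi\|^2}{m_j}.
\end{equation}
Integrals over $x_i=x_j$ are taken in the coordinates other than $x_i$. The planes cut $\mathbb R_+^n$ into $n!$ chambers, one for each ordering of the particles. The form domain consists of the functions that are $H^1$ in each chamber and vanish at $x_j=0$. If $\gamma^{ij}_\pm=-\infty$, we drop that term and require $P^{ij}_\pm\Psi_{ij}=0$.

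For $\Phi\in H_0^1(\mathbb R_+^n)$ we have
\begin{equation}\label{trace}
\|\Phi/x_j\|\leq2\|\partial_j\Phi\|,\qquad
w_{ij}[\Phi]:=\int_{x_i=x_j}\frac{|\Phi|^2}{x_j}\leq2\|\partial_i\Phi\|\,\|\Phi/x_j\|.
\end{equation}
The first is Hardy's inequality, and the second follows by integrating $\partial_i|\Phi|^2/x_j$ over $x_i<x_j$. The restriction of $\psi$ to any chamber extends by permutation symmetry to such a $\Phi$. Hence every pair term in \eqref{q} is bounded by a multiple of $T[\psi]$.

We call a system \emph{stable} if $q\geq0$, and \emph{strictly stable} if $q\geq\varepsilon T$ for some $\varepsilon>0$. In the latter case $q$ is closed and defines a nonnegative, scale-invariant Hamiltonian, which has no bound states. A subsystem is obtained by deleting particles. We call a system \emph{Borromean} if it is not stable but all its proper subsystems are strictly stable.

Let $r^2=\sum_jm_jx_j^2$, and let $\omega$ be the unit vector with components $\sqrt{m_j}x_j/r$. For $\psi=r^{1-n/2}F(t,\omega)$ with $t=\log r$, scale invariance gives
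\begin{equation}\label{sep}
q[\psi]=\int dt\,\Bigl(\|\partial_tF\|^2+\ell[F(t,\cdot)]\Bigr),\qquad
\ell[\Theta]=\|\nabla_\omega\Theta\|^2+\frac{(n-2)^2}{4}\|\Theta\|^2+\text{pair terms}.
\end{equation}
A constant Jacobian has been absorbed in the angular measure. Taking $F=f(t)\Theta(\omega)$ with slowly varying $f$, we see that the system is stable if and only if $\ell\geq0$.

For $n\geq3$ the pair terms of $\ell$ are singular where a subsystem approaches the wall. Appendix \ref{aA} shows that strict stability controls these singularities.

\begin{proposition}\label{p1}
If all proper subsystems are strictly stable, then $\ell$ is closed and bounded below, and the associated angular operator has discrete spectrum $\lambda_1\leq\lambda_2\leq\cdots\to\infty$.
\end{proposition}

In the channel of an angular eigenfunction $\Theta_k$, the substitution $\psi=r^{(1-n)/2}R(r)\Theta_k$ leaves
\begin{equation}\label{rad}
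-R''+\frac{\lambda_k-1/4}{r^2}R=ER.
\end{equation}
For $\lambda_k\geq0$ we take the Friedrichs realization, which is nonnegative. For $\lambda_k=-s_k^2<0$, the negative spectrum of every self-adjoint realization is a geometric sequence with ratio $\e^{-2\pi/s_k}$ \cite{Case}. Let $N$ be the number of negative $\lambda_k$, counted with multiplicity. A Borromean system therefore has $N$ geometric sequences of $n$-body bound states, with $1\leq N<\infty$. As in \cite{Ohya24}, discrete scale invariance is understood channel by channel.

The exponents $s_k$ also govern the spectrum when no choice at $r=0$ is needed. Move the wall to $x=a>0$, that is, restrict $q$ to functions supported in $[a,\infty)^n$. This defines a semibounded Hamiltonian with pair interactions only, and its proper subsystems are still nonnegative. Appendix \ref{aB} proves that the number of its eigenvalues below $-E$ satisfies
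\begin{equation}\label{count}
\lim_{E\downarrow0}\frac{\mathcal N_a(E)}{\log(1/E)}=\frac1{2\pi}\sum_{k=1}^Ns_k .
\end{equation}
It remains to find the Borromean systems and their values of $N$.

\section{$U(2)$ family and critical couplings}\label{s3}
In this section $m_j=1$ and $U_{ij}=U$ for all $i<j$, so every subsystem is the same model with fewer particles. Put $\gamma=\max(\gamma_+,\gamma_-)$ and $\underline\gamma=\min(\gamma_+,\gamma_-)$. We assume $\gamma>-\infty$, since otherwise $q=T$.

On the chamber $C=\{0<x_1<\dots<x_n\}$, consider the Robin form
\[
b_\gamma[\varphi]=\int_C|\nabla\varphi|^2-\gamma\sum_{k=1}^{n-1}\int_{x_k=x_{k+1}}\frac{|\varphi|^2}{x_k},\qquad\varphi|_{x_1=0}=0.
\]
Let $\psi_\sigma$ be the restriction of $\psi$ to the chamber with ordering $\sigma$, transported to $C$. Each face of each chamber contributes one component of one $\Psi_{ij}$. Therefore
\begin{equation}\label{sand}
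\sum_\sigma b_\gamma[\psi_\sigma]\leq q[\psi]\leq\sum_\sigma b_{\underline\gamma}[\psi_\sigma],
\end{equation}
where the upper bound is used only for finite $\underline\gamma$.

Both bounds are attained. Let $u=(u_1,u_2)$ be an eigenvector of $U$ with finite coupling $\gamma_u$, and set
\begin{equation}\label{lift}
\psi_\sigma=u_1^{p(\sigma)}u_2^{p'(\sigma)}\varphi\qquad(0^0=1).
\end{equation}
Here $p(\sigma)$ and $p'(\sigma)$ count the pairs $i<j$ with $x_i<x_j$ and with $x_i>x_j$, respectively. Weights of this type are familiar from the asymmetric exclusion process. They do not all vanish, as the increasing and decreasing orderings show. Adjacent chambers differ in the order of exactly one pair, so every $\Psi_{ij}$ is proportional to $u$. Hence the sesquilinear forms obey $q(\psi,\chi)=\sum_\sigma b_{\gamma_u}(\psi_\sigma,\chi_\sigma)$ for every $\chi$ in the form domain. In particular, \eqref{lift} maps angular eigenfunctions of $b_{\gamma_u}$ to angular eigenfunctions of $q$ with the same eigenvalue.

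Let $\gamma_n$ be the largest coupling for which the Robin form is nonnegative, and put $\gamma_1=\infty$. We have shown that
\begin{equation}\label{crit}
\text{the $n$-body system is stable if and only if }\gamma\leq\gamma_n .
\end{equation}
For $\gamma<\gamma_n$ it is strictly stable, because $q\geq(1-\max(\gamma,0)/\gamma_n)T$. For $n=2$ the angular Robin form is $\int_0^{\pi/4}|\Theta'|^2-\gamma|\Theta(\pi/4)|^2$ with $\Theta(0)=0$. This gives $\gamma_2=4/\pi$, in agreement with \cite{Ohya24,Ohya22}.

We next compare different values of $n$. Applying $b_{\gamma_n}\geq0$ in every chamber gives the sharp inequality
\begin{equation}\label{hardy}
T[\Phi]\geq2\gamma_n\sum_{i<j}w_{ij}[\Phi],\qquad\Phi\in H_0^1(\mathbb R_+^n),
\end{equation}
an analogue for contact interactions of the many-particle Hardy inequalities of \cite{HHLT}. Extending $\varphi$ symmetrically, we also have
\begin{equation}\label{var}
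(n-1)\gamma_n=\inf\frac{\tau}{w},\qquad\tau=\|\partial_1\Phi\|^2,\quad w=w_{12}[\Phi],
\end{equation}
where $\Phi$ is real, symmetric, and normalized. It suffices to use $\Phi\propto(\phi^2+\epsilon G^2)^{1/2}$, with $\phi\in C_c^\infty(\mathbb R_+^n)$ real and symmetric, $G=\prod_jx_j\e^{-x_j^2/2}$, and $\epsilon>0$. Indeed, before normalization this function has kinetic energy at most $T[\phi]+\epsilon T[G]$ and contact integral at least $w_{12}[\phi]$. It is smooth and positive, and it is a multiple of $G$ outside a compact set. This justifies the divisions below.

With $X=(x_2,\dots,x_n)$, write
\begin{equation}\label{cond}
\Phi=F(X)\,v(x_1|X),\qquad F(X)^2=\int\Phi^2\,dx_1,\qquad\int v^2\,dx_1=1.
\end{equation}
For $n\geq3$, the function $F$ has the same $w$ as $\Phi$ and, by the Cauchy--Schwarz inequality, no larger $\tau$. Thus $(n-1)\gamma_n$ is nondecreasing, which is the Hall--Post argument \cite{HP}. Product states give
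\begin{equation}\label{bounds}
\frac4\pi\leq(n-1)\gamma_n\leq K\leq\frac{3\pi}4,\qquad
K:=\inf_{0\neq f\in H_0^1(\mathbb R_+)}\frac{\int|f'|^2\int|f|^2}{\int|f|^4/x}.
\end{equation}
For the last bound take $f=x\e^{-x^2/2}$, for which the three integrals are $3\sqrt\pi/8$, $\sqrt\pi/4$, and $1/8$. Appendix \ref{aC} shows that product states become optimal for large $n$:
\begin{equation}\label{limit}
(n-1)\gamma_n=K+O(n^{-1/3}).
\end{equation}

These estimates do not yet show that each added particle lowers the threshold. For that we add a particle $x_0$ which, given $X$, is an independent copy of $x_1$:
\[
\widetilde\Phi(x_0,x_1,X)=F(X)\,v(x_0|X)\,v(x_1|X).
\]
This construction is borrowed from information theory \cite{ZY}. Since $\int v\nabla_Xv\,dx_1=0$, the three terms of $\nabla_X\widetilde\Phi$ are orthogonal in $L^2(dx_0dx_1)$, and the two terms of $\nabla_X\Phi$ are orthogonal in $L^2(dx_1)$. With $I=\int F^2(|\partial_1v|^2+|\nabla_Xv|^2)$, we obtain $T[\Phi]=T[F]+I$ and $T[\widetilde\Phi]=T[F]+2I$. Hence
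\[
T[\widetilde\Phi]=2T[\Phi]-T[F].
\]
Integrating $\widetilde\Phi^2$ over $x_0$ or $x_1$ returns $\Phi^2$. So every pair other than $(0,1)$ has contact integral exactly $w$, and there are $(n+2)(n-1)/2$ such pairs. For $n\geq3$, apply \eqref{hardy} to $\widetilde\Phi$ and to $F$, and drop the nonnegative $(0,1)$ term:
\[
(n+2)(n-1)\gamma_{n+1}w\leq2n\tau-(n-1)(n-2)\gamma_{n-1}w.
\]
Dividing by $(n-1)w$ and using \eqref{var}, we arrive at
\begin{equation}\label{rec}
(n+2)(\gamma_n-\gamma_{n+1})\geq(n-2)(\gamma_{n-1}-\gamma_n),\qquad n\geq3.
\end{equation}
By \eqref{bounds}, $\gamma_3\leq3\pi/8<4/\pi=\gamma_2$. Induction with \eqref{rec} now proves
\begin{equation}\label{mono}
\frac4\pi=\gamma_2>\gamma_3>\gamma_4>\cdots\longrightarrow0.
\end{equation}

\section{Phase structure: mass-degenerate case}\label{s4}
By \eqref{crit} and \eqref{mono}, the window $\gamma_n<\gamma<\gamma_{n-1}$ is nonempty and the $n$-body system is Borromean there. We now count its channels.

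For $\gamma<\gamma_{n-1}$, Proposition \ref{p1} applied to a scalar $U$ shows that the angular Robin problem on $C$ has discrete eigenvalues $\nu_1(\gamma)\leq\nu_2(\gamma)\leq\cdots$. They are continuous in $\gamma$. The lowest is simple, with an eigenfunction that is positive inside $C$, because the modulus of a minimizer is a minimizer and the strong maximum principle applies. Also, $\nu_1(\gamma)<0$ exactly when $\gamma>\gamma_n$. Thus $\nu_1(\gamma_n)=0<\nu_2(\gamma_n)$, and we can choose $\gamma_n'\in(\gamma_n,\gamma_{n-1})$ such that $\nu_2>0$ on $[\gamma_n,\gamma_n']$.

The min-max principle, together with \eqref{sand} and \eqref{lift}, gives
\begin{equation}\label{minmax}
\lambda_1=\nu_1(\gamma),\qquad\lambda_{n!}\leq\nu_1(\underline\gamma),\qquad\lambda_{n!+1}\geq\nu_2(\gamma).
\end{equation}
So $N\geq n!$ if $\underline\gamma>\gamma_n$. If $\gamma_n<\gamma<\gamma_n'$, at most $n!$ eigenvalues are nonpositive. If in addition $\underline\gamma=\gamma_n$, one of them is zero by \eqref{lift}, and so $N<n!$. Lowering $\underline\gamma$ further raises the form and cannot increase $N$. We have obtained the following phases.

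\begin{theorem}\label{t1}
Let $n\geq2$ particles of equal mass interact through a common $U\in U(2)$. The critical couplings $\gamma_n$ do not depend on $U$, decrease strictly from $\gamma_2=4/\pi$, and satisfy \eqref{bounds} and \eqref{limit}.
\begin{enumerate}
\item If $\gamma\leq\gamma_n$, the system is stable and $N=0$.
\item If $\gamma_n<\gamma<\gamma_{n-1}$, the system is Borromean and $1\leq N<\infty$. The largest exponent $s_1$ depends only on $n$ and $\gamma$. If both $\gamma_+$ and $\gamma_-$ exceed $\gamma_n$, then $N\geq n!$.
\item If $\gamma_n<\gamma<\gamma_n'$, then $N\leq n!$, with equality if and only if both $\gamma_+$ and $\gamma_-$ exceed $\gamma_n$.
\end{enumerate}
For $\gamma>\gamma_{n-1}$, a proper subsystem is already unstable.
\end{theorem}

The critical eigenphases are $-2\arctan\gamma_n$. Every $U$ with $0<\gamma<4/\pi$ lies in the unbroken phase of the two-body problem. Unless $\gamma$ is one of the $\gamma_n$, Theorem \ref{t1} assigns to it exactly one $n\geq3$ for which the system is Borromean. This number behaves as $K/\gamma$ for weak attraction.

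Some of the $n!$ sequences may have equal ratios. They can be separated by letting $U_{ij}$ depend on the pair. Take all $U_{ij}$ diagonal, so that the chambers decouple. We may then choose independently the coupling $\gamma_{ij}$ that acts when particle $i$ is immediately to the left of particle $j$. Set
\[
\gamma_{ij}=\gamma_n+\epsilon(c+d_{ij}),\qquad i\neq j,
\]
with real $c$ and $d_{ij}$. For small $\epsilon>0$ all couplings are below $\gamma_{n-1}$. The lower bound in \eqref{sand}, with the largest coupling, shows that the proper subsystems are strictly stable.

Label the particles of a chamber $\sigma(1),\dots,\sigma(n)$ from left to right. Its second angular eigenvalue stays positive for small $\epsilon$. Perturbation theory for a simple eigenvalue of a closed form \cite[Ch.~VII]{Kato} gives the first one as
\begin{equation}\label{pert}
\lambda_\sigma=-\epsilon\sum_{k=1}^{n-1}J_k\bigl(c+d_{\sigma(k)\sigma(k+1)}\bigr)+O(\epsilon^2).
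\end{equation}
Here $J_k$ is the contact integral, over the $k$th face, of the normalized angular ground state at $\gamma_n$. A similar expansion is used for strongly repulsive trapped gases \cite{Volosniev}. Each $J_k$ is positive. Otherwise the ground state and, by the Robin condition, its normal derivative would both vanish on that face, contrary to Hopf's lemma.

An ordering is determined by its set of ordered adjacent pairs. The $n!$ linear functions $\sum_kJ_kd_{\sigma(k)\sigma(k+1)}$ are therefore different, and they take different values for generic $d$. Changing $c$ shifts all the sums in \eqref{pert} by the same amount. We can thus make any prescribed number of the $\lambda_\sigma$ negative and the rest positive, with no two equal.

None of these $U_{ij}$ has the eigenvalue $-1$. Under a small change of the matrices, the form domain is therefore fixed, and by \eqref{trace} the form changes by a small multiple of $T$. The eigenvalues vary continuously and strict stability persists. This proves the next statement.

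\begin{theorem}\label{t2}
For $n\geq2$ equal masses and each $N_0\in\{0,1,\dots,n!\}$, there is a nonempty open subset of $U(2)^{n(n-1)/2}$ on which all proper subsystems are strictly stable and there are exactly $N_0$ geometric sequences of $n$-body bound states, with pairwise different ratios.
\end{theorem}

\section{Arbitrary masses}\label{s5}
For unequal masses we use the members of the $U(2)$ family with $P_\pm=(1\pm\sigma_1)/2$ and $\gamma_-=-\infty$, where $\sigma_1$ is the Pauli matrix. These are delta-function interactions. For a set $S$ of particles the form is
\[
q_S[\Phi]=T[\Phi]-\sum_{i<j}g_{ij}w_{ij}[\Phi],\qquad\Phi\in H_0^1,\qquad g_{ij}=\frac{2\gamma_+^{ij}}{\sqrt{m_im_j}},
\]
and we take $g_{ij}\geq0$. For a stable set $S$ and $j\in S$, define the Hardy constant
\[
h_j(S)=\inf_\Phi\frac{q_S[\Phi]}{\|\Phi/x_j\|^2}.
\]
It equals $1/(4m_j)$ for a free particle. We need two facts about it.

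The first is proved in appendix \ref{aD}. If $B\cap B'=\{j\}$, the union is stable, and $B\setminus\{j\}$ does not interact with $B'\setminus\{j\}$, then
\begin{equation}\label{glue}
h_j(B\cup B')\leq h_j(B)+h_j(B')-\frac1{4m_j}.
\end{equation}
The second is the implication
\begin{equation}\label{add}
S\setminus\{j\}\text{ strictly stable and }h_j(S)>0\quad\Longrightarrow\quad S\text{ strictly stable}.
\end{equation}
To see this, estimate the pairs containing $j$ by \eqref{trace}. We get
\[
q_S\geq\varepsilon T-cT^{1/2}\|\Phi/x_j\|\geq\tfrac\varepsilon2T-c'\|\Phi/x_j\|^2\geq\tfrac\varepsilon2T-\frac{c'}{h_j(S)}q_S,
\]
which proves \eqref{add}.

Now couple the particles in a chain, with $g_{k,k+1}=g_k$ and all other $g_{ij}=0$. Write $[k,l]=\{k,\dots,l\}$. We fix the couplings one at a time from the left, in the manner of the greedy construction for consecutive games \cite{GW}. Suppose $g_1,\dots,g_{l-1}$ have been chosen so that
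\begin{equation}\label{ind}
\text{all intervals in $[1,l]$ are strictly stable},\qquad h_k([1,k])<\frac1{4m_k}\quad(2\leq k\leq l).
\end{equation}
This holds trivially for $l=1$.

The set $[1,l+1]$ is strictly stable at $g_l=0$ and unstable for large $g_l$. Let $g_*>0$ be the largest value of $g_l$ at which it is stable. By \eqref{trace} it is not strictly stable at $g_*$. Since the form is affine in $g_l$, it is strictly stable for $0\leq g_l<g_*$.

At $g_l=g_*$ and for $2\leq k\leq l$, we apply \eqref{glue} to $[1,k]$ and $[k,l+1]$ and use \eqref{ind}:
\[
h_k([k,l+1])\geq\frac1{4m_k}-h_k([1,k])>0.
\]
Using \eqref{add} successively for $k=l,l-1,\dots,2$, we find that every $[k,l+1]$ with $k\geq2$ is strictly stable. Thus all proper subintervals of $[1,l+1]$ are strictly stable at $g_*$, and hence also near $g_*$.

If $l+1<n$, note that \eqref{add} forces $h_{l+1}([1,l+1])=0$ at $g_*$. A fixed trial function then shows that this constant is below $1/(4m_{l+1})$ for $g_l$ slightly less than $g_*$. Such a choice gives \eqref{ind} with $l+1$ in place of $l$.

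If $l+1=n$, choose $g_l$ slightly greater than $g_*$. The whole system is unstable. Each proper subsystem is a union of proper intervals that do not interact with one another, so it is strictly stable. The system is therefore Borromean.

Finally we ask how large $N$ can be. For $n=2$ one has $N\leq2$ for all masses, because $\ell\geq0$ on the subspace $\Psi_{12}=0$, whose codimension is at most two. For $n\geq3$, take
\[
m_1=1,\qquad m_2=\dots=m_n=M,\qquad g_{1j}=g\in\Bigl(\frac1{n-1},\frac1{n-2}\Bigr),
\]
with no other interactions. The elementary bound $|f(x)|^2\leq x\int|f'|^2$ gives $w_{1j}\leq\|\partial_1\Phi\|^2$. Hence all proper subsystems are strictly stable for every $M$.

That bound is sharp and $(n-1)g>1$, so there is a real $f\in C_c^\infty(\mathbb R_+)$ such that
\[
\int|f'|^2-g\sum_{j\geq2}\frac{f(x_j)^2}{x_j}<0
\]
for all $X=(x_2,\dots,x_n)$ in a neighborhood of $(1,\dots,1)$. Choose $N_0$ smooth bump functions $\chi_k(X)$ in this neighborhood, supported in disjoint ranges of $x_2/x_3$. For large $M$, each $f(x_1)\chi_k(X)$ has negative energy. By \eqref{sep}, each has a slice of constant $r$ on which $\ell<0$. These slices have disjoint angular supports, so $N\geq N_0$. We summarize the two constructions.

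\begin{theorem}\label{t3}
For every $n\geq2$ and all masses $m_1,\dots,m_n>0$, there are pair interactions \eqref{conn} for which the system is Borromean, and therefore has at least one geometric sequence of $n$-body bound states and no bound subsystem. For each fixed $n\geq3$, the number of sequences in a Borromean system can be made arbitrarily large by a choice of masses and couplings.
\end{theorem}

\section{Conclusion}\label{s6}
The two-body phases found in \cite{Ohya24} are the first level of an infinite hierarchy. For equal masses, any attractive $U$ destabilizes a large enough group of particles, and each particle number has its own Borromean window. Near the lower edge of the $n$th window there are $0$, between $1$ and $n!-1$, or exactly $n!$ geometric sequences, according to whether none, one, or both of the couplings $\gamma_\pm$ exceed $\gamma_n$. Pair-dependent interactions realize every count up to $n!$ with distinct ratios. Borromean sequences also exist for arbitrary masses, where the number of channels is unbounded as soon as $n\geq3$.

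Several questions remain open. We have not found closed forms for $K$ or for $\gamma_n$ with $n\geq3$. We proved the bound $N\leq n!$ for equal masses only for $\gamma<\gamma_n'$, and we do not know whether it holds in the whole window. The problem without a boundary has not been treated here.

\begin{appendices}
\section{Proof of Proposition \ref{p1}}\label{aA}
For each proper subset $S$ of the particles, including the empty set, let $O_S$ consist of the directions $\omega$ in the closed orthant such that $x_j>0$ and $x_j>x_i$ for all $j\notin S$ and $i\in S$. These sets are relatively open. They cover the compact set of directions, as one sees by taking $S=\{i:x_i=0\}$. Choose smooth real functions $\eta_S(\omega)$, compactly supported in $O_S$, with $\sum_S\eta_S^2=1$. Put $\psi_S=\eta_S\psi$. Since $|\nabla\eta_S|\leq c/r$, the IMS localization identity gives
\[
q[\psi]\geq\sum_Sq[\psi_S]-c\|\psi/r\|^2,\qquad\sum_ST[\psi_S]\geq T[\psi].
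\]
Here and below, $c$ denotes positive constants.

The pairs in $q[\psi_S]$ are of three kinds. A pair with exactly one member in $S$ contributes nothing. The pairs inside $S$, together with the kinetic energy of $S$, contribute at least $\varepsilon$ times that kinetic energy. This is strict stability of $S$, applied at fixed positions of the other particles.

For a pair outside $S$, we have $1/x_j\leq c/|x|$ on the support of $\psi_S$. Integrating $\partial_i(|\Phi|^2/|x|)$ over $x_i<x_j$ and using $\partial_i|x|^{-1}\leq0$ gives
\[
\int_{x_i=x_j}\frac{|\Phi|^2}{|x|}\leq2\|\partial_i\Phi\|\,\bigl\|\Phi/|x|\bigr\|.
\]
We apply this to the symmetric extension of each chamber component of $\psi_S$. These pairs are then bounded by $cT[\psi_S]^{1/2}\|\psi_S/r\|$. Summing over $S$ and decreasing $\varepsilon$, we obtain
\[
q[\psi]\geq\varepsilon T[\psi]-c\|\psi/r\|^2.
\]

Insert $F=f(t)\Theta(\omega)$ in \eqref{sep} and let $\|f'\|/\|f\|\to0$. The result is $\ell[\Theta]\geq\varepsilon\|\nabla_\omega\Theta\|^2-c\|\Theta\|^2$. In the same way, \eqref{trace} gives $\ell[\Theta]\leq c(\|\nabla_\omega\Theta\|^2+\|\Theta\|^2)$. The form norm is thus equivalent to the $H^1$ norm on finitely many spherical simplices, and the domain is a closed subspace of that $H^1$ space. So $\ell$ is closed, and Rellich's theorem makes its spectrum discrete.

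\section{Proof of \eqref{count}}\label{aB}
When $1/x_j\leq1/a$, the usual trace inequality bounds the pair terms by $\epsilon T+c_\epsilon\|\psi\|^2$ for every $\epsilon>0$. The restricted form is therefore closed and bounded below.

Consider \eqref{rad} on $(r_0,\infty)$ with a Dirichlet condition at $r_0>0$. It has no negative spectrum if $\lambda_k\geq0$. If $\lambda_k=-s^2$, Sturm's theorem says that the number of eigenvalues below $-E$ equals the number of zeros of the Bessel function $K_{is}(\sqrt E\,r)$ in $r>r_0$. Since $K_{is}(z)$ oscillates like $\sin(s\log z+\mathrm{const})$ as $z\to0$, this number is
\begin{equation}\label{bessel}
\frac{s}{2\pi}\log\frac1E+O(1).
\end{equation}

Functions supported in $[a,\infty)^n$ vanish for $r<a(\sum_jm_j)^{1/2}$. On the larger space of all functions with this last property, the form separates into channels. The min-max principle and \eqref{bessel} give the upper bound in \eqref{count}.

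For the lower bound, multiply $\Theta_1,\dots,\Theta_N$ by cutoffs that vanish where $\min_jx_j<\delta r$. By Hardy's inequality, the products converge to the $\Theta_k$ in form norm as $\delta\to0$. Diagonalizing $\ell$ on their span gives orthonormal functions $\widetilde\Theta_k$ with Ritz values $-\tilde s_k^2\to-s_k^2$. If the $R_k$ vanish for $r<a/\delta$, then $r^{(1-n)/2}\sum_kR_k\widetilde\Theta_k$ is supported in $[a,\infty)^n$. Its energy and its squared norm are sums of the radial ones. By \eqref{bessel}, the lower limit in \eqref{count} is at least $\sum_k\tilde s_k/(2\pi)$. Letting $\delta\to0$ completes the proof.

\section{Proof of \eqref{limit}}\label{aC}
We smear the interaction and treat all particles but one as sources, in the spirit of L\'evy-Leblond \cite{LL}. For large-$n$ limits of other many-particle Hardy constants, see \cite{FHLS}.

Let $\Phi$ be as in \eqref{cond}, and let $\mathbb E$ denote expectation in the density $\Phi^2$. Define
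\[
W(t)=\int\Phi(y,\e^ty,x_3,\dots,x_n)^2\,\frac{dy}{y}\,dx_3\cdots dx_n .
\]
Then $W(0)=w$, and $W$ is even by symmetry. For $t\geq0$,
\[
|\Phi(y,y,\dots)-\Phi(y,\e^{-t}y,\dots)|^2\leq ty\int|\partial_2\Phi(y,z,\dots)|^2dz.
\]
Hence $\sqrt w\leq\sqrt{W(t)}+\sqrt{|t|\tau}$ for all real $t$.

For $\eta>0$, define vectors $Y_j\in L^2(d\xi/\xi)$ by $Y_j(\xi)=(\eta x_j)^{-1}\mathbf 1(x_j<\xi<\e^\eta x_j)$. Direct integration gives $\|Y_j\|^2=1/(\eta x_j^2)$ and
\[
w_\eta:=\mathbb E\langle Y_1,Y_2\rangle=\int_{-\eta}^{\eta}\frac{\eta-|t|}{\eta^2}W(t)\,dt.
\]
The kernel has unit integral, so $\sqrt w\leq\sqrt{w_\eta}+\sqrt{\eta\tau}$.

Put $\overline Y=(n-1)^{-1}\sum_{j\geq2}Y_j$. By symmetry and Hardy's inequality,
\[
\mathbb E\|\overline Y\|^2\leq w_\eta+\frac{4\tau}{\eta(n-1)}.
\]
The conditional expectation $Z=\mathbb E[Y_1|X]$ is $Z(\xi)=\eta^{-1}\int_0^\eta v(\e^{-t}\xi|X)^2dt$. Dilations preserve the norm of $L^2(d\xi/\xi)$, so the definition of $K$ yields
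\[
\mathbb E\|Z\|^2\leq\mathbb E\int\frac{v(\xi|X)^4}{\xi}\,d\xi\leq\frac1K\,\mathbb E\int|\partial_\xi v(\xi|X)|^2d\xi=\frac\tau K.
\]
Since $\overline Y$ depends only on $X$, we have $w_\eta=\mathbb E\langle Z,\overline Y\rangle$. The Cauchy--Schwarz inequality gives
\[
w_\eta^2\leq\frac\tau K\Bigl(w_\eta+\frac{4\tau}{\eta(n-1)}\Bigr),\qquad\text{and hence}\qquad w_\eta\leq\frac\tau K+\frac{4\tau}{\eta(n-1)}.
\]
Choosing $\eta=(n-1)^{-2/3}$ and using \eqref{var}, we find
\[
\bigl[(n-1)\gamma_n\bigr]^{-1/2}\leq\bigl[K^{-1}+4(n-1)^{-1/3}\bigr]^{1/2}+(n-1)^{-1/3}.
\]
Together with \eqref{bounds}, this proves \eqref{limit}.

\section{Proof of \eqref{glue}}\label{aD}
Let $B$ have $d+1$ particles. Use the coordinates $x=x_j$ and $y_i=x_i/x$ for $i\in B\setminus\{j\}$, and let $D=y\cdot\nabla_y+d/2$. This operator is antisymmetric in $L^2(dy)$. For real $f$ and real normalized $\chi$, it follows that
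\[
q_B\bigl[f(x)x^{-d/2}\chi(y)\bigr]=\frac1{m_j}\int f'^2+e_B[\chi]\int\frac{f^2}{x^2},
\]
where
\[
e_B[\chi]=\frac{\|D\chi\|^2}{m_j}+\sum_{i\neq j}\frac{\|\partial_{y_i}\chi\|^2}{m_i}
-\sum_{i\neq j}g_{ij}\int_{y_i=1}\chi^2-\sum_{\substack{i<k\\ i,k\neq j}}g_{ik}\int_{y_i=y_k}\frac{\chi^2}{y_k}.
\]

For $B\cup B'$, take the product of $f(x)x^{-d/2}\chi(y)$ with a similar factor $x^{-d'/2}\chi'(y')$. The cross terms vanish because $\langle\chi,D\chi\rangle=0$, so the coefficient of $\int f^2/x^2$ is $e_B[\chi]+e_{B'}[\chi']$. Optimizing over $f$ with the sharp Hardy constant $1/4$ gives
\begin{equation}\label{D1}
h_j(B\cup B')\leq\frac1{4m_j}+\inf e_B+\inf e_{B'}.
\end{equation}

It remains to bound $\inf e_B$. Take a real $\Phi\in C_c^\infty(\mathbb R_+^{d+1})$ with $\|\Phi/x\|=1$, and write $\Phi=x^{(1-d)/2}Q(t,y)$ with $t=\log x$. Then $\int Q^2\,dt\,dy=1$ and
\[
\|\partial_j\Phi\|^2=\int\Bigl(\frac Q2+\partial_tQ-DQ\Bigr)^2dt\,dy=\frac14+\int(\partial_tQ-DQ)^2\,dt\,dy.
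\]
Set $\chi(y)=(\int Q^2dt)^{1/2}$, which is normalized, Lipschitz, and compactly supported. Because $\int Q\,\partial_tQ\,dt=0$, we have $\chi D\chi=\int Q(DQ-\partial_tQ)\,dt$. The Cauchy--Schwarz inequality now gives
\[
|D\chi|^2\leq\int(DQ-\partial_tQ)^2dt,\qquad|\partial_{y_i}\chi|^2\leq\int|\partial_{y_i}Q|^2dt.
\]
The contact terms of $e_B[\chi]$ equal those of $q_B[\Phi]$. Therefore $e_B[\chi]\leq q_B[\Phi]-1/(4m_j)$. Such $\Phi$ suffice in the definition of $h_j(B)$ by \eqref{trace} and density, so $\inf e_B\leq h_j(B)-1/(4m_j)$. The same holds for $B'$, and \eqref{D1} gives \eqref{glue}.
\end{appendices}

\end{document}
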